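\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{nicefrac, amsmath, amsthm, amssymb}

\newcommand{\K}{\mathbf{K}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newenvironment{inttheorem}[1]
{\par\medskip\noindent\textbf{Theorem #1.}\ \itshape}{\par\medskip}

\begin{document}

\title{GABRIEL 2-QUIVERS: \\ A SHORT PROOF AND A CORRECTION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short, elementary proof of Xantcha's theorem that a finitary 2-category can be presented, up to bi-equivalence, on a unique reduced 2-quiver. The binding relations of the 2-quiver have to be understood as isomorphisms between 1-cells.

An example shows that this correction is needed. If they are understood as equalities, as in the original definition, the theorem is false over every algebraically closed field.
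\end{abstract}

\bigskip

\noindent
By a theorem of Gabriel, a finite-dimensional algebra over an algebraically closed field is described, up to Morita equivalence, by a quiver with admissible relations, and the algebra determines the quiver (see \cite{ARS}). One level higher, the part of the algebras is taken by the finitary 2-categories of Mazorchuk \& Miemietz \cite{Cell}. For these, Xantcha \cite{X} has proposed a description by four pieces of data:
\begin{enumerate}
\item A \emph{2-quiver}, having vertices, 1-edges and 2-edges.
\item \emph{Binding relations}, which express each product of 1-edges as a sum of 1-edges.
\item An \emph{admissible ideal} of relations among the 2-edges.
\item \emph{Vertical drop relations}, which encode the horizontal composition.
\end{enumerate}
The resulting structure is called a \emph{quiver 2-category}. The main theorem of \cite{X} says that all finitary 2-categories arise thus up to bi-equivalence, each from exactly one reduced 2-quiver. Our aim is to prove this as simply as possible.

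One definition has to be repaired first. In \cite{X}, a binding relation such as $F^2=I$ is an \emph{equality} of 1-cells. We call quiver 2-categories of this kind \emph{skeletal}. \textbf{For them, the theorem is false} (Example \ref{X: Counter}), so its literal form is not proved here, and cannot be. The argument in Section 8 of \cite{X} assumes tacitly that representatives for the isomorphism classes of 1-cells can be chosen closed under composition.

We therefore let a binding relation be an \emph{isomorphism}, given by an identity matrix (Definition \ref{D: String}). Nothing else is altered. The 2-categories remain strict, and the bound 2-quivers, the admissible ideals and the axioms of vertical drop are those of \cite{X}. The theorem then holds with no further hypothesis.

\begin{inttheorem}{\ref{S: Main}}
Let $C$ be a finitary 2-category. There is a quiver 2-category $D$, based on a reduced bound 2-quiver $Q$, and a strict 2-functor $D\to C$ which is a bi-equivalence. Up to isomorphism, $Q$ is the only reduced bound 2-quiver underlying a quiver 2-category bi-equivalent with $C$.
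\end{inttheorem}

The same argument establishes the literal statement in all cases where it is true (Theorem \ref{S: Skeletal}). Moreover, the presentation can still be specified by finitely many matrices (Theorem \ref{S: Finite}).

The idea is to let the 1-cells form a free category, map it to $C$, and \emph{pull back} the 2-cells. This yields at once a 2-category and a bi-equivalence, and it remains only to write the 2-cells as matrices of paths. That question, like uniqueness, concerns one Hom-category at a time, and is settled by linear algebra in Section \ref{A: One}. The original treatment draws on the theory of the Jacobson radical, the Krull--Schmidt theorem and categories of projective modules. We quote none of these, and no result of \cite{X}.

The ingredients have their precedents. Section \ref{A: One} is a trimmed version of the classical proof of Gabriel's theorem. Passing to strings and pulling back the arrows is the standard method of strictification; see Mac Lane \cite[XI.3]{MacLane} and Power \cite{Power}. Closest to our construction are the strictified skeletal fusion categories of Hagge \& Hong \cite[Section 3]{Hagge}, who treat the rigid semi-simple case with one 0-cell. The Gabriel 2-quiver, and the use of whiskering as vertical drop, are due to Xantcha. It is well known that a 3-cocycle may prevent a monoidal category from being made both strict and skeletal; see Etingof \& Semenyakin \cite[2.6]{Etingof}. We have not seen the consequence for \cite{X} pointed out, nor do we know of another proof of its main theorem.

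\setcounter{section}{-1}
\section{1-Quivers} \label{A: One}

We work over an algebraically closed field $\K$. In this section, categories and functors are $\K$-linear. Objects are written $F,G,\dots$ and identity arrows $\iota$, since they will later serve as 1-cells and 2-cells.

Let $\Gamma$ be a finite quiver. A \textbf{formal sum} is an element of the free commutative monoid on its vertices; a vertex of multiplicity $m$ contributes $m$ separate \textbf{terms}. The category $\K\Gamma$ has the formal sums as objects. Its arrows are matrices, indexed by terms, of linear combinations of paths. The matrices involving only paths of length at least $n$ form an ideal $\K\Gamma_+^n$, and an ideal $J$ is \textbf{admissible} if $\K\Gamma_+^n\subseteq J\subseteq\K\Gamma_+^2$ for some $n$.

For indecomposable objects $F,G$ of an additive category, let $R(F,G)$ be the set of non-invertible arrows $F\to G$. Let $R^k(F,G)$ be spanned by the composites of $k$ non-invertible arrows between indecomposables, and let $R^0(F,G)$ consist of all arrows. The intermediate objects may be confined to any set of representatives of the isomorphism classes. Equivalences preserve all these sets.

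\begin{theorem} \label{S: Quiver}
If $J$ is admissible, the additive category $\K\Gamma/J$ has the following properties.
\begin{enumerate}
\item Distinct formal sums are non-isomorphic.
\item The indecomposable objects are the vertices, the Hom-spaces are finite-dimensional, and idempotents split.
\item There are exactly $\dim R(F,G)/R^2(F,G)$ edges from $F$ to $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Deleting all paths of positive length defines a functor $\xi\mapsto\xi_0$. The \emph{constant term} $\xi_0$ consists of one scalar matrix for each vertex. The kernel of this functor is nilpotent, so $\xi$ is invertible if and only if $\xi_0$ is. Invertible scalar matrices are square, which gives claim 1.

An endomorphism of a vertex is invertible or nilpotent. Hence vertices are indecomposable, and plainly no other formal sum is. Only finitely many paths are non-zero. If $\epsilon$ is idempotent, then
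$$
\tau=\epsilon\circ\epsilon_0+(\iota-\epsilon)\circ(\iota-\epsilon_0)
\qquad\text{satisfies}\qquad
\tau_0=\iota,\quad \epsilon\circ\tau=\tau\circ\epsilon_0 .
$$
Thus $\epsilon$ is conjugate to $\epsilon_0$, which splits because idempotent scalar matrices do. This is claim 2.

Between vertices, $R=\K\Gamma_+/J$. So $R/R^2=\K\Gamma_+/\K\Gamma_+^2$ has the edges for a basis.
\end{proof}

\begin{theorem} \label{S: Local}
Let $\cA$ be an additive category with split idempotents, finite-dimensional Hom-spaces and finitely many isomorphism classes of indecomposables. Any set of representatives of these classes is the vertex set of a finite quiver $\Gamma$ for which there is an equivalence $\K\Gamma/J\to\cA$, with $J$ admissible, taking each formal sum to a direct sum of its terms.
\end{theorem}

\begin{proof}
Each object is a finite direct sum of representatives, by induction on the dimension of its endomorphism algebra, and arrows between direct sums are matrices. We need therefore only consider arrows between representatives. An endomorphism is then a scalar plus a nilpotent, since two distinct roots of its minimal polynomial would produce a non-trivial idempotent.

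\emph{$R$ is an ideal.} If $\beta\circ\alpha$ is invertible, then $\alpha\circ(\beta\circ\alpha)^{-1}\circ\beta$ is a non-zero idempotent. It thus equals $\iota$, and both $\alpha$ and $\beta$ are invertible. If $\gamma=\alpha+\beta$ is invertible and $\alpha$ is not, then $\gamma^{-1}\circ\alpha$ is nilpotent, so $\beta=\gamma\circ(\iota-\gamma^{-1}\circ\alpha)$ is invertible.

\emph{$R$ is nilpotent.} Let $n$ be the dimension of $\bigoplus_{F,G}\cA(F,G)$, and $d(\xi)$ that of the subspace spanned by all composites $\sigma\circ\xi$. If $\xi\neq0$ and $\rho\in R$, then $d(\rho\circ\xi)<d(\xi)$, for otherwise $\xi=\sigma\circ\rho\circ\xi$ with $\sigma\circ\rho$ nilpotent. Hence $R^n=0$.

As edges $F\to G$, take elements of $R(F,G)$ forming a basis modulo $R^2(F,G)$. Let $J$ be the kernel of the functor evaluating paths in $\cA$. For each $k\geq0$, the paths of length $k$ span $R^k$ modulo $R^{k+1}$. Since $R^n=0$, the functor is full and $\K\Gamma_+^n\subseteq J$. For $k=0,1$, these paths form a basis of $R^k/R^{k+1}$, whence $J\subseteq\K\Gamma_+^2$.
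\end{proof}

\section{2-Categories}

We keep the notation of \cite{X}. A 2-category $C$ is strict, its Hom-categories $C(X,Y)$ are linear, and its horizontal composition is bilinear. Composition of 1-cells therefore preserves direct sums. Juxtaposition denotes composition of 1-cells and horizontal composition of 2-cells, while $\circ$ denotes vertical composition. The identity cells are $I_X$ and $\iota_F$, and $C(F,G)$ is the space of 2-cells $F\to G$.

\begin{definition}
A 2-category is \textbf{finitary} if its 0-cells are finite in number, its Hom-categories satisfy the hypotheses of Theorem \ref{S: Local}, and each $I_X$ is indecomposable.
\end{definition}

A \textbf{bi-equivalence} is a pseudofunctor which is a linear equivalence on each Hom-category and reaches every 0-cell up to equivalence. Being bi-equivalent is an equivalence relation; see \cite{Leinster}. The bi-equivalence constructed in Theorem \ref{S: Main} is a strict 2-functor, whereas the uniqueness statement and the counter-example allow arbitrary pseudofunctors.

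\section{Quiver 2-Categories}

\begin{definition}
A \textbf{2-quiver} $Q$ consists of a finite set of vertices and a finite quiver $Q(X,Y)$ for each ordered pair of them. The vertices and edges of $Q(X,Y)$ are called \textbf{1-edges} $X\to Y$ and \textbf{2-edges}. Each $Q(X,X)$ has a distinguished \textbf{stationary} 1-edge $I_X$.

The 2-quiver is \textbf{bound} when equipped with an associative, biadditive product $A\cdot B$ of composable formal sums of 1-edges, having the $I_X$ as identities. It is \textbf{reduced} if $B\cdot A=I_X$ and $A\cdot B=I_Y$ together imply $X=Y$.

An \textbf{admissible ideal} $J$ is a choice of an admissible ideal $J(X,Y)$ in each $\K Q(X,Y)$.
\end{definition}

In \cite{X}, the product is recorded by the ideal generated by the relations $FG-F\cdot G$. That ideal is required to be \emph{licit}, meaning that each product is congruent to a unique sum of 1-edges, so the two descriptions carry the same information.

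\begin{definition} \label{D: String}
Let $Q$ be a bound 2-quiver. A \textbf{string} is an arrow $w=A_1\cdots A_r$ of the free category generated by the formal sums other than the $I_X$. The empty string at $X$ is identified with $I_X$. The \textbf{value} of $w$ is the formal sum $|w|=A_1\cdot\ldots\cdot A_r$.

For an admissible ideal $J$, the \textbf{1\nicefrac12-category} $\K Q/J$ consists of:
\begin{description}
\item[0-cells.] The vertices.
\item[1-cells.] The strings, composed by concatenation.
\item[2-cells.] From $v$ to $w$, the arrows $|v|\to|w|$ of $\K Q(X,Y)/J(X,Y)$, composed vertically as in that category.
\end{description}
\end{definition}

In particular, the identity matrix is an isomorphism $FG\to F\cdot G$.

A string of 1-edges is called a \textbf{1-path}. Picking one term from each letter of a string $w$ produces a 1-path. These 1-paths $w_i$, indexed by the possible choices, are the \textbf{components} of $w$. Biadditivity gives $|w|=\bigoplus_i|w_i|$, and we index the terms of $|w|$ accordingly. A 2-cell $v\to w$ thereby becomes a matrix of blocks $v_j\to w_i$.

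\begin{definition} \label{D: Drop}
\textbf{Vertical drop relations} on $\K Q/J$ assign to each 1-cell $w$ linear operators $w_\ast$ and $w^\ast$. These take a 2-cell $u\to v$ to 2-cells $wu\to wv$ and $uw\to vw$, respectively, whenever the composites exist. They are to be additive,
$$
w_\ast(\xi)=\bigoplus_i\,(w_i)_\ast(\xi),\qquad w^\ast(\xi)=\bigoplus_i\,(w_i)^\ast(\xi),
$$
and to obey six axioms:
\begin{enumerate}
\item[\textsc{i}.] $(vw)_\ast=v_\ast w_\ast$ and $(vw)^\ast=w^\ast v^\ast$.
\item[\textsc{ii}.] $(I_X)_\ast$ and $(I_X)^\ast$ are identity operators.
\item[\textsc{iii}.] $w_\ast$ and $w^\ast$ preserve vertical composition.
\item[\textsc{iv}.] $w_\ast(\iota_v)=\iota_{wv}$ and $w^\ast(\iota_v)=\iota_{vw}$.
\item[\textsc{v}.] $v_\ast w^\ast=w^\ast v_\ast$.
\item[\textsc{vi}.] $\tilde v_\ast(\beta)\circ w^\ast(\alpha)=\tilde w^\ast(\alpha)\circ v_\ast(\beta)$ for $\alpha\colon v\to\tilde v$ and $\beta\colon w\to\tilde w$.
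\end{enumerate}
A \textbf{quiver 2-category} is a 2-category with underlying 1\nicefrac12-category $\K Q/J$, in which $\alpha\beta$ is the 2-cell in Axiom \textsc{vi} for some vertical drop relations.
\end{definition}

The \textbf{skeletal} quiver 2-categories, those of \cite{X}, are defined likewise, except that the 1-cells are the formal sums, composed by the product $A\cdot B$. In that setting, no matching is prescribed between the terms of $(A\oplus A')\cdot B$ and those of $A\cdot B$ and $A'\cdot B$, and we take additivity to hold up to natural isomorphism. The counter-example does not depend on how additivity is understood.

\begin{theorem} \label{S: Finitary}
A quiver 2-category of either kind is finitary. Two of its 1-cells are isomorphic exactly when they have the same value, and the 1-edges represent the isomorphism classes of indecomposables.
\end{theorem}

\begin{proof}
Taking values is an equivalence from each Hom-category to the corresponding $\K Q(X,Y)/J(X,Y)$. Apply Theorem \ref{S: Quiver}.
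\end{proof}

\section{The Presentation Theorem}

\begin{theorem} \label{S: Main}
Let $C$ be a finitary 2-category. There is a quiver 2-category $D$, based on a reduced bound 2-quiver $Q$, and a strict 2-functor $D\to C$ which is a bi-equivalence. Up to isomorphism, $Q$ is the only reduced bound 2-quiver underlying a quiver 2-category bi-equivalent with $C$.
\end{theorem}

\begin{proof}
\emph{The 2-quiver.} As vertices, take one 0-cell from each equivalence class. Theorem \ref{S: Local}, applied to $C(X,Y)$, supplies $Q(X,Y)$ and $J(X,Y)$; we include the identities $I_X$ among the representatives. By Theorem \ref{S: Quiver}, the isomorphism classes of 1-cells $X\to Y$ are then just the formal sums. Composition of isomorphism classes binds $Q$. It is reduced, since distinct vertices are inequivalent.

\emph{The bi-equivalence.} For each formal sum $A$, choose in $C$ a direct sum $E(A)$ of its terms, taking $E(F)=F$, with identity injection, for a 1-edge $F$. The strings form a free category, so
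$$
E(A_1\cdots A_r)=E(A_1)\cdots E(A_r)
$$
defines a functor. The isomorphism class of $E(w)$ is $|w|$. Let $D$ have the vertices as 0-cells, the strings as 1-cells, and
$$
D(v,w)=C(E(v),E(w)),
$$
the 2-cells being composed, in both directions, as in $C$. Then $D$ is a 2-category, and $E\colon D\to C$ is a strict 2-functor. It is bijective on spaces of 2-cells, reaches every 1-cell between vertices up to isomorphism, and reaches every 0-cell up to equivalence. So it is a bi-equivalence.

\emph{Matrices.} Horizontal products of the injections and projections chosen for the letters of $w$ give 2-cells $\lambda_i\colon w_i\to w$ and $\pi_i\colon w\to w_i$ of $D$. By bilinearity and interchange, these exhibit $w$ as the direct sum of its components. For each 1-path $p$, fix also a decomposition of $p$ into the terms of $|p|$, the trivial one when $p$ is a 1-edge. Every string $w$ is now a direct sum of the terms of $|w|$. Hence the 2-cells of $D$ are matrices with entries in the spaces $C(F,G)=(\K Q/J)(F,G)$, and vertical composition is matrix multiplication. That is, the underlying 1\nicefrac12-category of $D$ is $\K Q/J$.

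Put $w_\ast(\xi)=\iota_w\xi$ and $w^\ast(\xi)=\xi\iota_w$. Axioms \textsc{i}--\textsc{vi}, and the formula for $\alpha\beta$, are instances of the associative, identity and interchange laws of $D$. For $\xi\colon u\to v$, the block $w_ju_k\to w_iv_l$ of $w_\ast(\xi)$ is
\begin{equation} \label{E: Block}
(\pi_i\pi_l)\circ(\iota_w\xi)\circ(\lambda_j\lambda_k)
=(\pi_i\circ\lambda_j)(\pi_l\circ\xi\circ\lambda_k).
\end{equation}
This vanishes for $i\neq j$, and is the corresponding block of $(w_i)_\ast(\xi)$ for $i=j$. So $(-)_\ast$ is additive, as is $(-)^\ast$ by symmetry. Thus $D$ is a quiver 2-category.

\emph{Uniqueness.} Consider a bi-equivalence between two quiver 2-categories, of either kind, on reduced bound 2-quivers. By Theorem \ref{S: Finitary}, neither has distinct equivalent 0-cells, so the vertices correspond bijectively. The local equivalences give additive bijections between isomorphism classes of 1-cells, that is, between formal sums, and hence between 1-edges. Identities and composites are preserved up to isomorphism, so the stationary 1-edges and the products correspond. Finally, the numbers of 2-edges agree by claim 3 of Theorem \ref{S: Quiver}.
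\end{proof}

The strings served only to make $E$ a functor. This observation determines the scope of the literal statement.

\begin{theorem} \label{S: Skeletal}
A finitary 2-category $C$ is bi-equivalent with a skeletal quiver 2-category if and only if it is bi-equivalent with some 2-category in which isomorphic 1-cells coincide. The bound 2-quiver may then be taken reduced, and is thereby determined up to isomorphism.
\end{theorem}

\begin{proof}
The condition is necessary by Theorem \ref{S: Finitary}. If it holds, we may assume that isomorphic 1-cells coincide in $C$ itself. Then $E(A\cdot B)=E(A)E(B)$, so $E$ is already a functor on formal sums. Define $D$ as before, with formal sums in place of strings. The chosen direct sums $E(A)$ turn its 2-cells into matrices. The operators $\xi\mapsto\iota_A\xi$ and $\xi\mapsto\xi\iota_A$ satisfy the six axioms as before, and bilinearity makes them additive in $A$ up to natural isomorphism. Uniqueness was proved above.
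\end{proof}

\section{Finite Data}

This section is not needed for the preceding results. It shows that a finite table suffices to specify the presentation, even though strings may be arbitrarily long.

\begin{theorem} \label{S: Finite}
In Theorem \ref{S: Main}, the vertical drop relations can be so chosen that they are determined by the finitely many matrices
$$
H_\ast(\alpha),\qquad H^\ast(\alpha),\qquad H^\ast(\mu),
$$
where $H$ is a 1-edge, $\alpha$ is a 2-edge, and $\mu$ is the injection of a term into a 1-path of length two.
\end{theorem}

\begin{proof}
The decompositions of the 1-paths were at our disposal. Having fixed them in lengths at most two, decompose a longer 1-path $Fp$ recursively, by means of the injections
\begin{equation} \label{E: Recursion}
F_\ast(\lambda)\circ\mu .
\end{equation}
Here $\lambda\colon G\to p$ and $\mu\colon K\to FG$ run through the injections of terms into $p$ and $FG$, and we index the terms of $|Fp|$ by these pairs. The same description holds trivially when $p$ has length at most one.

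By additivity and Axioms \textsc{i} and \textsc{ii}, it is enough to determine $H_\ast$ and $H^\ast$ for non-stationary 1-edges $H$. By \eqref{E: Block}, they act block by block, so only 2-cells between 1-paths matter. Such 2-cells are generated, linearly and vertically, by 2-edges, injections and projections. Our operators are linear functors, and the projections of a direct sum are determined by its injections. So only the injections remain.

By \eqref{E: Recursion}, $H_\ast(\lambda)$ is the standard inclusion of the terms of $|HG|$ among those of $|Hp|$. This determines all the operators $H_\ast$. Axioms \textsc{iii} and \textsc{v} then give
$$
H^\ast(F_\ast(\lambda)\circ\mu)=F_\ast(H^\ast(\lambda))\circ H^\ast(\mu),
$$
which determines $H^\ast$ on injections, by induction on the length of the 1-path.
\end{proof}

Matrices of the first two kinds are the ones tabulated in \cite{X}. Those of the third kind record the associator, for which the skeletal definition has no room.

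\section{Examples}

Fix $n\geq2$ and $\zeta\in\K$ with $\zeta^n=1\neq\zeta$. One may take $n=2$ and $\zeta=-1$, except in characteristic $2$, where $n=3$ will do.

\begin{example} \label{X: Counter}
\emph{There is a finitary 2-category which is bi-equivalent with no skeletal quiver 2-category.} We use a strict model of the $\Z/n$-graded vector spaces with twisted associator. Such categories are described in terms of roots of unity by Czenky \cite{Czenky}, and the invariant used below is the categorical form of an obstruction of Connes \cite{Connes}.

Let $C$ have one 0-cell. Its 1-cells are the finite sequences $a=(a_i)$ of non-negative integers. The composite of $a$ and $b$ is the sequence $(a_i+b_k)$, with the pairs $(i,k)$ ordered lexicographically, and $I=(0)$. A 2-cell $\alpha\colon a\to a'$ is a scalar matrix with $\alpha_{ji}=0$ unless $a'_j\equiv a_i \pmod n$. Vertical composition is matrix multiplication. The horizontal composite of $\alpha$ with $\beta\colon b\to b'$ is
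$$
(\alpha\beta)_{(j,l),(i,k)}=\zeta^{\,a_i(b'_l-b_k)/n}\,\alpha_{ji}\beta_{lk},
$$
read as $0$ when $\beta_{lk}=0$.

By bilinearity, the axioms need only be checked on sequences of length one, which we treat as integers. Write $\delta b=(b'-b)/n$. Associativity and interchange amount to
\begin{align*}
a\,\delta b+(a+b)\,\delta c&=b\,\delta c+a\,(\delta b+\delta c),\\
\zeta^{\,a'(b''-b')/n}\,\zeta^{\,a(b'-b)/n}&=\zeta^{\,a(b''-b)/n},
\end{align*}
the latter holding because $a'\equiv a \pmod n$. The identity laws hold because the power of $\zeta$ is $1$ whenever $a=0$ or $b=b'$. The Hom-category is equivalent to that of finite-dimensional $\Z/n$-graded vector spaces, with $I$ one-dimensional. Hence $C$ is a finitary 2-category.

Let $F=(1)$, and let $\kappa\colon I\to F^n$ be the isomorphism with matrix entry $1$. As 2-cells $F\to F^{n+1}$,
\begin{equation} \label{E: Twist}
\iota_F\kappa=\zeta\,\kappa\iota_F\neq\kappa\iota_F .
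\end{equation}
Suppose that $\Theta\colon C\to D$ is a bi-equivalence, with $D$ a skeletal quiver 2-category. Put $G=\Theta(F)$, let $\phi_k\colon G^k\to\Theta(F^k)$ be the structure isomorphisms of the pseudofunctor, and define the isomorphism
$$
\nu=\phi_n^{-1}\circ\Theta(\kappa)\circ\phi_0\colon I\to G^n .
$$
Naturality and coherence of the structure isomorphisms give
$$
\phi_{n+1}\circ(\iota_G\nu)=\Theta(\iota_F\kappa)
\qquad\text{and}\qquad
\phi_{n+1}\circ(\nu\iota_G)=\Theta(\kappa\iota_F).
$$
But isomorphic 1-cells of $D$ coincide, by Theorem \ref{S: Finitary}, so $G^n=I$. Thus $\nu$ lies in $D(I,I)\cong C(I,I)=\K$ and is a scalar multiple of $\iota_I$. It follows that $\iota_G\nu=\nu\iota_G$. Since $\Theta$ is faithful on 2-cells, this contradicts \eqref{E: Twist}.
\end{example}

\begin{example}
Let us present the same 2-category by means of Theorem \ref{S: Main}. Its 2-quiver has one vertex, the 1-edges $F_a=(a)$ for $0\leq a<n$, and no 2-edges. It is bound by $F_a\cdot F_b=F_{[a+b]}$, where brackets denote the remainder modulo $n$.

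Take as injection $\mu_{a,b}\colon F_{[a+b]}\to F_aF_b$ the 2-cell of $C$ with entry $1$. The injection \eqref{E: Recursion} into $F_aF_bF_c$ is then $(\iota_{F_a}\mu_{b,c})\circ\mu_{a,[b+c]}$, whose entry in $C$ is $\zeta^{\,a\lfloor(b+c)/n\rfloor}$. On the other hand, $(\mu_{a,b}\iota_{F_c})\circ\mu_{[a+b],c}$ has entry $1$. The table of Theorem \ref{S: Finite} therefore consists of the $1\times1$ matrices
$$
F_c^\ast(\mu_{a,b})=\zeta^{-a\lfloor(b+c)/n\rfloor},
$$
in which one recognises the standard 3-cocycle on $\Z/n$.
\end{example}

\end{document}
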